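\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[introtheorem]{Question}
\numberwithin{equation}{section}

\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Ad}{Ad}
\newcommand{\HM}{\mathrm{HM}}
\newcommand{\dimnuc}{\mathrm{dim}_\mathrm{nuc}}
\newcommand{\fdimnuc}{\mathrm{fdim}_\mathrm{nuc}}
\newcommand{\Cs}{\mathrm{C}^*}
\newcommand{\N}{\mathbb{N}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\K}{\mathbb{K}}
\renewcommand{\O}{\mathcal{O}}

\begin{document}
\title[Extensions by Kirchberg algebras]{Nuclear dimension of extensions by Kirchberg algebras without classification}
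\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof, using no classification theory, of the theorem of Evington, Ng, Sims and White that an essential extension of $C(X)$ by a stable Kirchberg algebra has nuclear dimension $\max(1,\dim(X))$. The same argument handles every separable quotient.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A compact metric space $X$ has covering dimension at most $d$ when it has arbitrarily fine open covers whose members can be given $d+1$ colours, with no two sets of one colour meeting. Through partitions of unity, this becomes an approximation property of $C(X)$. The nuclear dimension of Winter and Zacharias (\cite{WZ10}) carries that property over to all $\Cs$-algebras, with an order zero map from a finite-dimensional algebra playing the part of a colour. Finite nuclear dimension is a central hypothesis in the classification of simple nuclear $\Cs$-algebras, and its exact value has usually been found with the help of classification theorems.

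For an extension
\begin{equation}\label{eq:extension}
0\to J\to E\xrightarrow{\pi}B\to 0,
\end{equation}
the general estimate is that of \cite[Proposition~2.9]{WZ10}:
\begin{equation}\label{eq:bounds}
\begin{split}
\max(\dimnuc(J),\dimnuc(B))&\leq\dimnuc(E)\\
&\leq\dimnuc(J)+\dimnuc(B)+1.
\end{split}
\end{equation}
The upper bound comes from giving separate colours to the ideal and the quotient. Brake and Winter showed that for the Toeplitz algebra a colour can be shared, so that the lower bound is attained (\cite{BW19}). This led to the following problem.

\begin{question}[{\cite[Question~A]{ENSW}}]\label{qn:main}
Is the first inequality in \eqref{eq:bounds} always an equality?
\end{question}

The table lists positive answers, each obtained under an essentiality or fullness hypothesis, together with the main external input to the proof.
\begin{center}\small
\begin{tabular}{|r|c|c|l|}
\hline
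Paper&$J$&$B$&Main input\\
\hline
\cite{BW19}&$\K$&$C(\mathbb T)$&Lin's almost normal matrix theorem\\
\cite{GT22}&$\K$&$C(X)$&Lin's uniqueness theorem\\
\cite{Gla20}&Stable AF&Kirchberg&$\O_\infty$-stable classification\\
\cite{Ev22}&Stable AF&$\O_\infty$-stable&$\O_\infty$-stable classification\\
\cite{ENSW}&Stable Kirchberg&$C(X)$&$\O_\infty$-stable classification\\
\hline
\end{tabular}
\end{center}
Our subject is the last row, which is due to Evington, Ng, Sims and White.

\begin{introtheorem}[{\cite[Theorem~B]{ENSW}}]\label{thm:ENSW}
If $E$ is an essential extension of $C(X)$ by a stable Kirchberg algebra, where $X$ is a compact metric space, then $\dimnuc(E)=\max(1,\dim(X))$.
\end{introtheorem}

The proof in \cite{ENSW} cuts $E$ into three pieces, following Brake and Winter, and approximates the middle piece by a Borel partition of $X$. It needs a special approximate unit built by Gardner and Tikuisis (\cite{GT22}), the absorption theorem for extensions of Kirchberg and Elliott--Kucerovsky (\cite{EK01}), the $\O_\infty$-stability of Kirchberg algebras (\cite{KP00}), and two applications of Gabe's uniqueness theorem (\cite{Gabe}).

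Evington, Faurot and Schafhauser have since found a more conceptual approach to extensions (\cite{EFS}), and theirs is the work closest to ours. They compare two order zero lifts of a colour of the quotient by means of Szab\'o's $KK$-uniqueness theorem and the theory of purely large extensions. For a stable Kirchberg ideal, they combine this with Gabe's theorem and the approximations of \cite{BGSW} to get $\dimnuc(E)\leq\max(1,\fdimnuc(B))$; see \cite[Theorems~C and~D]{EFS}. Here $\fdimnuc$ is a variant of nuclear dimension in which one colour has to be faithful on the cone over $B$. This recovers Theorem~\ref{thm:ENSW} under restrictions on $X$, for instance when $X$ is connected and locally connected.

We prove Theorem~\ref{thm:ENSW} in full without $KK$-theory, classification theorems, absorbing extensions or $\O_\infty$-stability. The argument has no use for commutativity of the quotient or stability of the ideal, so it gives the following.

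\begin{introtheorem}\label{thm:main}
Let \eqref{eq:extension} be an essential extension in which $J$ is a Kirchberg algebra and $B$ is separable. Then $\dimnuc(E)=\max(1,\dimnuc(B))$.
\end{introtheorem}

We do not assume that Kirchberg algebras have nuclear dimension one (\cite[Theorem~G]{BBSTWW}); that is the case $B=0$. Beyond the basic theory of nuclear dimension and of ultrapowers, the inputs are quasidiagonality of cones (\cite{Vo91}) and a compression lemma of Kirchberg, whose proof we include.

Two observations account for the simplification. The first is that a lift of a colour only has to be faithful on the cone as a map into the ultrapower of $E$. It may be far from faithful in the quotient. There is enough room in $J$ to make every colour faithful in this sense, so all colours can be treated alike and the approximations of $B$ need no preparation. The second is that uniqueness of such lifts is elementary. It comes down to two $2\times2$ unitary matrices and the fact that, for a contractive map $\theta$,
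\begin{equation}\label{eq:ladder}
\big\|\big(\tfrac0N\theta\oplus\tfrac1N\theta\oplus\dots\oplus\tfrac{N-1}N\theta\big)-\big(\tfrac1N\theta\oplus\tfrac2N\theta\oplus\dots\oplus\tfrac NN\theta\big)\big\|\leq\tfrac1N.
\end{equation}

The individual devices have precedents. Our uniqueness statement, Proposition~\ref{prop:unique}, is a counterpart of \cite[Theorem~D]{EFS}. Shifting a direct sum one step along a homotopy, as in \eqref{eq:ladder}, is an old technique (see \cite{Ph94,Da95}, and \cite{KR05} for zero-homotopic purely infinite algebras), as is deducing uniqueness from absorption (see \cite{LP95}). The use of quasidiagonal cones together with a central element of full spectrum comes from \cite{SWW15,BBSTWW}, and also appears in \cite{BGSW,ENSW}. Producing central elements from the compression lemma follows \cite[Section~3]{KP00}.

Section~\ref{sec:prelims} records the background results. The uniqueness statement and the construction of faithful lifts occupy Section~\ref{sec:machinery}, and they are combined in Section~\ref{sec:main} to prove both theorems. Section~\ref{sec:graphs} notes a consequence for graph algebras.

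\section{Preliminaries}\label{sec:prelims}

We abbreviate completely positive to c.p., and completely positive and contractive to c.p.c. A c.p.\ map is \emph{order zero} if it sends orthogonal positive elements to orthogonal elements. Let $z$ be the identity function on $[0,1]$, and view $C_0(0,1]\otimes A$ as the functions in $C([0,1],A)$ that vanish at $0$. By \cite[Corollary~4.1]{WZ09}, the formula
\begin{equation}
\phi(a)=\HM(\phi)(z\otimes a),\quad a\in A,
\end{equation}
puts c.p.c.\ order zero maps $\phi\colon A\to D$ in bijection with $^*$-homomorphisms $\HM(\phi)\colon C_0(0,1]\otimes A\to D$. As in \cite{EFS}, we call a c.p.c.\ order zero map $\phi$ \emph{totally faithful} if $\HM(\phi)$ is injective.

\begin{definition}[{cf.\ \cite[Definition~2.1]{WZ10}}]
A $^*$-homomorphism $A\to D$ has \emph{nuclear dimension at most $d$} if it is a point-norm limit of maps $\sum_{i=0}^d\xi^{(i)}\circ\eta^{(i)}$, where each $\eta^{(i)}\colon A\to F^{(i)}$ is a c.p.c.\ map into a finite-dimensional $\Cs$-algebra and each $\xi^{(i)}\colon F^{(i)}\to D$ is c.p.c.\ order zero. The least such $d$ for $\id_A$ is $\dimnuc(A)$.
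\end{definition}

Besides \eqref{eq:bounds}, we use the following standard facts.

\begin{proposition}\label{prop:standard}
Let $A$ be a separable $\Cs$-algebra.
\begin{enumerate}
\item[(i)] We have $\dimnuc(A)=0$ if and only if $A$ is AF. Nuclear dimension is unchanged by adjoining a unit, and $\dimnuc(C(X))=\dim(X)$ for compact metric $X$ \textup{(\cite[Remarks~2.2 and~2.11, Proposition~2.4]{WZ10})}.
\item[(ii)] If $\dimnuc(A)\leq d$, then there is a sequence of approximations $\sum_{i=0}^d\xi_n^{(i)}\circ\eta_n^{(i)}\to\id_A$ as above such that $\|\eta^{(i)}_n(a)\eta^{(i)}_n(b)\|\to0$ for all orthogonal $a,b\in A_+$ \textup{(\cite[Proposition~3.2]{WZ10})}.\footnote{For Theorem~\ref{thm:ENSW} this is only needed for commutative $A$, where the $\eta_n^{(i)}$ can be taken to be direct sums of point evaluations.}
\item[(iii)] A c.p.c.\ order zero map from a finite-dimensional $\Cs$-algebra into a quotient of $A$ lifts to a c.p.c.\ order zero map into $A$ \textup{(\cite[Proposition~1.2.4]{Wi09})}.
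\item[(iv)] If the corner embedding $A\to A\otimes\K$ has nuclear dimension at most $d$, then $\dimnuc(A)\leq d$ \textup{(\cite[Proposition~1.6]{BGSW})}.
\end{enumerate}
\end{proposition}

A simple $\Cs$-algebra $I$ is \emph{purely infinite} if each of its non-zero hereditary subalgebras contains an infinite projection. In that case $\{r^*yr:r\in I\}$ is dense in $I_+$ for every non-zero $y\in I_+$. Being simple and purely infinite passes to matrix algebras and to ultrapowers; see \cite[Section~4.1 and Proposition~6.2.6]{Ro02}. A \emph{Kirchberg algebra} is a simple purely infinite $\Cs$-algebra that is separable and nuclear.

\medskip
\emph{From here to the end of Section~\ref{sec:machinery}, $E$ is a unital separable nuclear $\Cs$-algebra and $J\triangleleft E$ is an essential ideal that is a Kirchberg algebra.}
\medskip

Let $\omega$ be a free ultrafilter on $\N$. We write $[a_n]_{n=1}^\infty$ for the class of a bounded sequence in the ultrapower $E_\omega$, and embed $E$ as the constant sequences. The kernel of $E_\omega\to(E/J)_\omega$ is $J_\omega$. This ideal is essential, because for any $a_n\in E$ there are contractions $y_n\in J$ with $\|a_ny_n\|\geq\frac12\|a_n\|$.

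Approximate relations in an ultrapower are made exact by the usual diagonal argument, in the form of Kirchberg's $\epsilon$-test (\cite[Lemma~3.1]{KR14}). Applied to a quasicentral approximate unit (\cite[Theorem~1]{Ar77}), this gives, for each separable $\Cs$-subalgebra $S\subseteq\M_m(E_\omega)$, a positive contraction
\begin{equation}
e\in\M_m(J_\omega)\cap S'\quad\text{with}\quad ex=x\ \text{ for all }x\in S\cap\M_m(J_\omega).
\end{equation}
We call $e$ a \emph{quasicentral unit} for $S$.

The next map supplies all the finite-dimensional algebras in the proof that do not come from the quotient.

\begin{proposition}\label{prop:model}
There are c.p.c.\ maps $\sigma_n\colon E\to\M_{r_n}$ and embeddings $\kappa_n\colon\M_{r_n}\to J$ such that $\rho(a)=[\kappa_n(\sigma_n(a))]_{n=1}^\infty$ defines a totally faithful c.p.c.\ order zero map $\rho\colon E\to J_\omega$.
\end{proposition}

\begin{proof}
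Cones are quasidiagonal by \cite{Vo91}. That is, there are c.p.c.\ maps $\Sigma_n\colon C_0(0,1]\otimes E\to\M_{r_n}$ that are asymptotically multiplicative and asymptotically isometric. As $J$ has an infinite projection, it contains a copy of $\K$, so embeddings $\kappa_n$ exist. Put $\sigma_n(a)=\Sigma_n(z\otimes a)$. Then $\HM(\rho)$ is the isometric $^*$-homomorphism induced by the maps $\kappa_n\circ\Sigma_n$.
\end{proof}

We finish with a version of Kirchberg's compression lemma (cf.\ \cite[Proposition~1.7]{KP00} and \cite[Section~6.3]{Ro02}). It follows along the usual lines from three classical facts about a $\Cs$-algebra $D\subseteq\mathcal B(H)$.
\begin{itemize}
\item \emph{Glimm's lemma} (\cite[11.2.1]{Di77}). If $D$ contains $1$ and no non-zero compact operator, then every positive functional on $D$ is a weak$^*$ limit of functionals $\langle\,\cdot\,\zeta,\zeta\rangle$ with $\zeta\in H$.
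\item \emph{Kadison transitivity} (\cite[Section~2.8]{Di77}). If $D$ acts irreducibly, then $D\zeta=H$ for every unit vector $\zeta$.
\item \emph{Excision} (\cite[Proposition~2.2]{AAP}). For a pure state $\gamma$ on $D$, there is a net of positive norm-one elements $q\in D$ along which $\|qyq-\gamma(y)q^2\|\to0$ for all $y\in D$.
\end{itemize}

\begin{proposition}\label{prop:compress}
Let $C\subseteq\M_m(E_\omega)$ be a separable nuclear $\Cs$-subalgebra and let $\Theta\colon C\to\M_m(J_\omega)$ be c.p.c. Then there is a contraction $v\in\M_m(J_\omega)$ with $v^*cv=\Theta(c)$ for all $c\in C$.
\end{proposition}

\begin{proof}
The ideal $I=\M_m(J_\omega)$ is simple, purely infinite and essential, so we may view $C$ inside the multiplier algebra $M(I)$. It is enough to approximate $\Theta$ in point-norm by maps $c\mapsto v^*cv$ with $v\in I$. Indeed, we can then replace $v$ by $gv$, with $g$ taken from an approximate unit of $C$. As $\|gv\|^2\approx\|\Theta(g^2)\|\leq1$, a small rescaling gives contractions, and the $\epsilon$-test gives equality.

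By nuclearity, we may assume that $\Theta=\beta\circ\alpha$ for c.p.\ maps $\alpha\colon C\to\M_p$ and $\beta\colon\M_p\to I$. The matrix $(\beta(e_{ij}))_{i,j}$ is positive, so $\beta(e_{ij})=\sum_{l=1}^pb_{li}^*b_{lj}$ for some $b_{li}\in I$. After replacing $\alpha$ by the direct sum of $p$ copies of itself and relabelling, we have
\begin{equation}
\Theta(c)=\sum_{i,j=1}^p\alpha(c)_{ij}\,b_i^*b_j,\quad\text{with }b_1,\dots,b_p\in I.
\end{equation}

Represent $I$ irreducibly on $H$. The extension to $M(I)$ is faithful, and its image contains no non-zero compact operator, since otherwise $I$ would be the algebra of compact operators on $H$. Extend the positive functional $(c_{ij})\mapsto\sum_{i,j}\alpha(c_{ij})_{ij}$ from $\M_p(C)$ to $\M_p(M(I))\subseteq\mathcal B(H^p)$ and apply Glimm's lemma. This lets us assume that $\alpha(c)_{ij}=\langle c\zeta_j,\zeta_i\rangle$ for some $\zeta_1,\dots,\zeta_p\in H$.

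Fix a unit vector $\zeta\in H$ and choose $x_i\in I$ with $x_i\zeta=\zeta_i$. Given a finite set $\mathcal F\subseteq C$, excise the pure state $\langle\,\cdot\,\zeta,\zeta\rangle$ of $I$ to get a positive $q\in I$ of norm one with
\begin{equation}
qx_i^*cx_jq\approx\alpha(c)_{ij}\,q^2,\quad c\in\mathcal F.
\end{equation}
Take a positive contraction $e\in I$ with $eb_j\approx b_j$ for all $j$. By pure infiniteness, there is $s\in I$ with $\|s\|\leq2$ and $s^*q^2s\approx e$.\footnote{For $0<\delta<1$, the element $y=(q^2-1+\delta)_+$ is non-zero. Choose $r$ with $\|r^*yr-e\|<\delta$ and put $s=y^{1/2}r$. Then $\|s^*s-e\|<\delta$ and $0\leq s^*(1-q^2)s\leq\delta s^*s$.} For $v=\sum_jx_jqsb_j$ and $c\in\mathcal F$,
\begin{equation}
v^*cv\approx\sum_{i,j}\alpha(c)_{ij}\,b_i^*s^*q^2sb_j\approx\sum_{i,j}\alpha(c)_{ij}\,b_i^*b_j=\Theta(c).
\end{equation}
The bound on $\|s\|$ does not depend on $q$, so both errors can be made as small as we like.
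\end{proof}

\section{Machinery of proof}\label{sec:machinery}

We shall lift each colour of an approximation of $E/J$ in two ways. The first lift is the obvious one, $\psi_i$, with the map $\rho$ of Proposition~\ref{prop:model} added as a direct summand. It factors through finite-dimensional algebras, but the $\psi_i$ sum to the identity only modulo $J_\omega$. The second lifts $\phi_i$, built in Section~\ref{subsec:faithful}, sum to the identity exactly, but have no evident factorisation. Both lifts are totally faithful, and Sections~\ref{subsec:absorb} and~\ref{subsec:unique} show that this makes them equivalent in the following sense.

\begin{definition}\label{def:sim}
Let $\phi$ and $\psi$ be c.p.c.\ maps from $E$ into matrix algebras over $E_\omega$. Write $\phi\sim\psi$ if for every $\epsilon>0$ there are $m\in\N$ and a unitary $u\in\M_m(E_\omega)$ such that
\begin{equation}
\|(\phi\oplus0)-\Ad(u)\circ(\psi\oplus0)\|\leq\epsilon,
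\end{equation}
where the zero blocks bring both maps to size $m$.
\end{definition}

This is an equivalence relation. It respects block diagonal sums, and it ignores zero summands and the order of the summands.

\subsection{Absorbing maps into the ideal}\label{subsec:absorb}

The compression lemma splits off any map into the ideal as a direct summand. The estimate \eqref{eq:ladder} then turns splitting into absorption.

\begin{lemma}\label{lem:absorb}
Let $\phi\colon E\to\M_m(E_\omega)$ and $\theta\colon E\to\M_l(J_\omega)$ be c.p.c.\ order zero maps, with $\phi$ totally faithful. Then $\phi\sim\phi\oplus\theta$.
\end{lemma}

\begin{proof}
Fix $N\in\N$, and consider the c.p.c.\ order zero maps
\begin{equation}
\tau=\bigoplus_{j=0}^{N-1}\tfrac jN\theta\quad\text{and}\quad\tau'=\bigoplus_{j=1}^{N}\tfrac jN\theta.
\end{equation}
Add zero blocks so that $\phi$, $\tau$ and $\tau'$ have the same size, and write $\Phi=\HM(\phi)$ and $T=\HM(\tau)$. Since $\Phi$ is injective, Proposition~\ref{prop:compress} applies to $T\circ\Phi^{-1}$ on the image of $\Phi$. It gives a contraction $v$ with $v^*\Phi(x)v=T(x)$ for all $x\in C_0(0,1]\otimes E$. Put $w=(1-vv^*)^{1/2}$. Then
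\begin{equation}
(w\Phi(x)v)^*(w\Phi(x)v)=T(x^*x)-T(x)^*T(x)=0,
\end{equation}
so $w\phi(a)v=0=v^*\phi(a)w$ for all $a\in E$. Writing $\phi'=w\phi(\cdot)w$, we see that the self-adjoint unitary
\begin{equation}
u=\begin{pmatrix}w&v\\v^*&-(1-v^*v)^{1/2}\end{pmatrix}
\end{equation}
satisfies $\Ad(u)\circ(\phi\oplus0)=\phi'\oplus\tau$. As $\tau\oplus\theta$ and $\tau'$ differ only by zero summands,
\begin{equation}
\phi\sim\phi'\oplus\tau\quad\text{and}\quad\phi\oplus\theta\sim\phi'\oplus\tau'.
\end{equation}
The two right-hand sides are within $1/N$ of each other, and $N$ was arbitrary.
\end{proof}

\subsection{Comparing lifts}\label{subsec:unique}

If two maps agree modulo the ideal, a rotation exchanges the parts where they differ.

\begin{proposition}\label{prop:unique}
Let $\phi,\psi\colon E\to\M_m(E_\omega)$ be totally faithful c.p.c.\ order zero maps with $\phi(a)-\psi(a)\in\M_m(J_\omega)$ for all $a\in E$. Then $\phi\sim\psi$.
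\end{proposition}

\begin{proof}
Take a quasicentral unit $e$ for $\Cs(\phi(E),\psi(E))$, and then a quasicentral unit $f$ for $\Cs(\phi(E),\psi(E),e)$. The elements $s=e^{1/2}$ and $c=(1-e)^{1/2}$ commute with $f$, $\phi(E)$ and $\psi(E)$, and they satisfy $sf=s$ and $c\phi(a)=c\psi(a)$ for all $a\in E$. Hence
\begin{equation}
\begin{pmatrix}c&s\\s&-c\end{pmatrix}
\begin{pmatrix}\phi(a)&0\\0&f\psi(a)\end{pmatrix}
=
\begin{pmatrix}\psi(a)&0\\0&f\phi(a)\end{pmatrix}
\begin{pmatrix}c&s\\s&-c\end{pmatrix},
\end{equation}
so $\phi\oplus f\psi$ and $\psi\oplus f\phi$ are unitarily equivalent. Both $f\psi$ and $f\phi$ are c.p.c.\ order zero maps into $\M_m(J_\omega)$, so Lemma~\ref{lem:absorb} gives
\[
\phi\sim\phi\oplus f\psi\sim\psi\oplus f\phi\sim\psi.\qedhere
\]
\end{proof}

\subsection{Making the colours faithful}\label{subsec:faithful}

We share the ideal out among the colours using a central copy of $C[0,1]$. This too comes from the compression lemma.

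\begin{lemma}\label{lem:central}
There is a positive contraction $k\in J_\omega\cap E'$ such that the $^*$-homomorphism $\lambda\colon C([0,1],E)\to E_\omega$ given by $\lambda(g\otimes a)=g(k)a$ is injective.
\end{lemma}

\begin{proof}
Let $\rho$ be as in Proposition~\ref{prop:model} and write $R=\HM(\rho)$. By Proposition~\ref{prop:compress}, there is a contraction $v\in J_\omega$ with $v^*av=\rho(a)$ for all $a\in E$. Put $k=vv^*$. For $l\geq0$ and $a_0,\dots,a_l\in E$,
\begin{equation}\label{eq:words}
v^*a_0ka_1k\cdots ka_lv=\rho(a_0)\cdots\rho(a_l)=R(z^{l+1}\otimes a_0\cdots a_l).
\end{equation}
Let $a\in E$ be self-adjoint. By \eqref{eq:words}, the four terms in the expansion of $v^*(ak-ka)^*(ak-ka)v$ all equal $R(z^3\otimes a^2)$ up to sign, and they cancel. So $(ak-ka)v=0$, and therefore $ak^2=kak$ is self-adjoint. Thus $a$ commutes with $k^2$, and hence with $k$.

By \eqref{eq:words}, linearity and continuity, $v^*\lambda(x)v=R(zx)$ for all $x\in C([0,1],E)$. Since $R$ is injective, so is $\lambda$.
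\end{proof}

\begin{proposition}\label{prop:colours}
Let $d\geq1$, and let $\psi_0,\dots,\psi_d\colon E\to E_\omega$ be c.p.\ maps with $a-\sum_i\psi_i(a)\in J_\omega$ for all $a\in E$. Then there are totally faithful c.p.c.\ order zero maps $\phi_0,\dots,\phi_d\colon E\to E_\omega$ such that, for all $a\in E$,
\begin{equation}\label{eq:colours}
\phi_i(a)-\psi_i(a)\in J_\omega\quad\text{and}\quad\sum_{i=0}^d\phi_i(a)=a.
\end{equation}
\end{proposition}

\begin{proof}
The functions $g_i(t)=\max(0,1-|dt-i|)$, for $i=0,\dots,d$, sum to $1$ on $[0,1]$, and each maps $[0,1]$ onto $[0,1]$.\footnote{Surjectivity is the only point in the proof that requires at least two colours.} Take $k$ and $\lambda$ from Lemma~\ref{lem:central}, let $h$ be a quasicentral unit for $\Cs(E,k,\psi_0(E),\dots,\psi_d(E))$, and define c.p.\ maps by
\begin{equation}
\phi_i(a)=h\,g_i(k)\,a+(1-h)\psi_i(a),\quad a\in E.
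\end{equation}
Then \eqref{eq:colours} holds, because $h\in J_\omega$ and $(1-h)(a-\sum_i\psi_i(a))=0$. In particular $0\leq\phi_i(a)\leq a$ for $a\in E_+$, so each $\phi_i$ is contractive and order zero.

Since $hk=k$, we have $\phi_i(a)k=g_i(k)ak$. This is the case $x=z\otimes a$ of the identity
\begin{equation}
\HM(\phi_i)(x)\,k=\lambda(x\circ g_i)\,k,\quad x\in C_0(0,1]\otimes E.
\end{equation}
As $k$ commutes with the image of $\lambda$, the elements $x$ satisfying this identity form a closed subalgebra, so it holds for all $x$. Its right-hand side is $\lambda(z\cdot(x\circ g_i))$. Thus $\HM(\phi_i)(x)=0$ forces $x\circ g_i=0$, and then $x=0$ because $g_i$ is surjective.
\end{proof}

\section{Proof of Theorems~\ref{thm:ENSW} and~\ref{thm:main}}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $d=\max(1,\dimnuc(B))$. As $J$ is not AF, \eqref{eq:bounds} and Proposition~\ref{prop:standard}(i) give $\dimnuc(E)\geq d$. For the upper bound we may assume that $d$ is finite. Then $B$ is nuclear, so $E$ is separable and nuclear, being an extension of two such algebras. If $E$ is not unital, we adjoin a unit to $E$ and to $B$. This changes neither nuclear dimension, and $J$ remains essential. So the results of Sections~\ref{sec:prelims} and~\ref{sec:machinery} apply.

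For $i=0,\dots,d$, choose $\eta_n^{(i)}\colon B\to F_n^{(i)}$ and $\xi_n^{(i)}\colon F_n^{(i)}\to B$ as in Proposition~\ref{prop:standard}(ii). Use part~(iii) to lift each $\xi_n^{(i)}$ to a c.p.c.\ order zero map $\tilde\xi_n^{(i)}\colon F_n^{(i)}\to E$, and define
\begin{equation}
\psi_i\colon E\to E_\omega,\quad\psi_i(a)=\big[\tilde\xi_n^{(i)}(\eta_n^{(i)}(\pi(a)))\big]_{n=1}^\infty.
\end{equation}
A c.p.c.\ order zero map $\xi$ satisfies $\|\xi(x)\xi(y)\|=\|\HM(\xi)(z^2\otimes xy)\|\leq\|xy\|$, so each $\psi_i$ is c.p.c.\ order zero. Moreover, $a-\sum_i\psi_i(a)$ vanishes in $B_\omega$, so it lies in $J_\omega$.

Take $\phi_0,\dots,\phi_d$ from Proposition~\ref{prop:colours}, and $\rho$, $\sigma_n$ and $\kappa_n$ from Proposition~\ref{prop:model}. The maps $\phi_i\oplus0$ and $\psi_i\oplus\rho$ into $\M_2(E_\omega)$ are totally faithful, and they agree modulo $\M_2(J_\omega)$. By Proposition~\ref{prop:unique},
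\begin{equation}
\phi_i\sim\psi_i\oplus\rho,\quad i=0,\dots,d.
\end{equation}
Let $\epsilon>0$. Since $\sum_i\phi_i(a)=a$, there are $m\in\N$ and unitaries $u_0,\dots,u_d$ in $\M_m(E_\omega)$ with
\begin{equation}\label{eq:final}
\Big\|(a\oplus0)-\sum_{i=0}^du_i\big(\psi_i(a)\oplus\rho(a)\oplus0\big)u_i^*\Big\|\leq\epsilon\|a\|,\quad a\in E.
\end{equation}
Represent $u_i$ by unitaries $u_{i,n}\in\M_m(E)$. The $i$th term of the sum in \eqref{eq:final} is then represented by the compositions of the maps
\begin{equation}
\begin{aligned}
E&\to F_n^{(i)}\oplus\M_{r_n},& a&\mapsto\big(\eta_n^{(i)}(\pi(a)),\sigma_n(a)\big),\\
F_n^{(i)}\oplus\M_{r_n}&\to\M_m(E),& (x,y)&\mapsto u_{i,n}\big(\tilde\xi_n^{(i)}(x)\oplus\kappa_n(y)\oplus0\big)u_{i,n}^*.
\end{aligned}
\end{equation}
The first of these is c.p.c., and the second is c.p.c.\ order zero. Given finitely many contractions in $E$, \eqref{eq:final} provides an $n$ for which the sum of the $d+1$ compositions is within $2\epsilon$ of the corner embedding $E\to\M_m(E)\subseteq E\otimes\K$ on each of them. Hence the corner embedding $E\to E\otimes\K$ has nuclear dimension at most $d$, and Proposition~\ref{prop:standard}(iv) gives $\dimnuc(E)\leq d$.
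\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ENSW}]
Apply Theorem~\ref{thm:main} to $B=C(X)$, which is separable and has nuclear dimension $\dim(X)$.
\end{proof}

Nuclear dimension is invariant under stable isomorphism (\cite[Corollary~2.8]{WZ10}), so Theorem~\ref{thm:main} also contains \cite[Corollary~4.2]{ENSW}, in which the quotient is only stably isomorphic to $C(X)$.

\section{Graph algebras}\label{sec:graphs}

The finite graphs covered by \cite{ENSW} are those that give an essential stable Kirchberg ideal with a stably commutative quotient (\cite[Proposition~5.1]{ENSW}). Theorem~\ref{thm:main} removes the condition on the quotient. We follow the conventions of \cite{BPRS}. For a set $V$ of vertices of a graph $G$, write $G_V$ for the subgraph induced on $V$ and $\overline V$ for the saturation of $V$.

\begin{corollary}
Let $G$ be a finite directed graph and let $V\subseteq G^0$ be a hereditary set that can be reached from every vertex. Suppose that $G_V$ is strongly connected, has an edge, and is not a simple cycle. Then
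\begin{equation}
\dimnuc(\Cs(G))=\max\big(1,\dimnuc(\Cs(G_{G^0\setminus\overline V}))\big).
\end{equation}
\end{corollary}

\begin{proof}
Let $J$ be the ideal generated by the vertex projections $p_v$ with $v\in V$. By \cite[Theorem~4.1]{BPRS}, the quotient by $J$ is $\Cs(G_{G^0\setminus\overline V})$, and $J$ is Morita equivalent to the simple purely infinite Cuntz--Krieger algebra $\Cs(G_V)$. So $J$ is a Kirchberg algebra. The hypotheses force every cycle in $G$ to have an exit. By the Cuntz--Krieger uniqueness theorem (\cite[Theorem~3.1]{BPRS}), every non-zero ideal therefore contains some $p_w$. Following a path from $w$ into $V$ shows that it contains some $p_v$ with $v\in V$. Thus $J$ is essential, and Theorem~\ref{thm:main} applies.
\end{proof}

\end{document}
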